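\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{obstruction}{Obstruction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bE}{\mathbb E}
\newcommand{\bN}{\mathbb N}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\hk}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}
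\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\TraceSpec}{TraceSpec}

\begin{document}

\title[Trace spectra of finite configurations]{Trace spectra of finite configurations: a classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let \(F\subseteq\bR^d\) be a finite set, and let \(c_1(A),\ldots,c_d(A)\) denote the characteristic coefficients of a matrix \(A\). We determine which of these coefficients can be prescribed for a monochromatic affine copy \(x+AF\) in an arbitrary finite colouring of \(\bR^d\). The answer is given by an index \(\iota(F)\), defined by a linear condition in the tensor powers of \(\bR\) over \(\bQ\). If \(j\geq\iota(F)\), one colour class realizes all values of
\[
(c_j(A),\ldots,c_d(A)).
\]
If \(j<\iota(F)\), any given non-zero value of \(c_j(A)\) can be avoided. The case \(j=d\) classifies the configurations for which Graham's theorem on volumes holds, and the case \(j=2\) does the same for a theorem of Bj\"orklund, Fish and Sanadhya. In the plane, all sets of five points qualify and some sets of six points do not. We also prove a density version in \(\bZ^d\). The proof rests on a recurrence criterion for polynomial patterns over fields of characteristic zero, and on a uniqueness theorem for polynomials on a cone of matrices.
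\end{abstract}

\maketitle

\section{Introduction}

\subsection{Affine copies and Graham's theorem}

Let \(d\geq2\), and let \(F\subseteq\bR^d\) be finite. An \emph{affine copy} of \(F\) is a set \(x+AF\), with \(x\in\bR^d\) and \(A\in\Mat_d(\bR)\). The \emph{characteristic coefficients} of \(A\) are defined by
\[
\det(XI-A)=X^d-c_1(A)X^{d-1}+\cdots+(-1)^dc_d(A),
\]
so that \(c_j(A)\) is the sum of the principal \(j\times j\) minors. For \(E\subseteq\bR^d\) and \(1\leq j\leq d\), put
\[
\TraceSpec_j(E;F)=\{(c_j(A),\ldots,c_d(A)) : x+AF\subseteq E\text{ for some }x\in\bR^d\}.
\]

If \(F\) is the standard simplex \(\Delta=\{0,e_1,\ldots,e_d\}\), then \(A\) is the edge matrix of the copy, and \(|c_d(A)|/d!\) is its volume. By a theorem of Graham \cite{Gr}, every finite colouring of \(\bR^d\) has a colour class containing simplices of all volumes. This was recently strengthened in \cite{BFS}.

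\begin{theorem}[Bj\"orklund--Fish--Sanadhya]\label{thm:BFS}
Every finite colouring of \(\bR^d\) has a colour class \(C\) with \(\TraceSpec_2(C;\Delta)=\bR^{d-1}\).
\end{theorem}

The same paper shows that \(c_1\) cannot be included, and proves a version for sets of positive density in \(\bZ^d\). For earlier density results on volumes and Ehrhart polynomials of simplices, see \cite{BF,BCF}.

Graham asked whether his theorem extends to configurations other than simplices \cite[p.~96]{Gr}. Erd\H os and Graham \cite[p.~15]{EG} singled out rectangles and parallelograms. Kova\v c \cite{Ko} gave a negative answer for rectangles, while the affinely invariant question, about parallelograms, is recorded as open in \cite[Problem~6]{Ko} and \cite{HL}. We answer Graham's question for the affine copies of every finite set, and for every choice of characteristic coefficients.

\subsection{The index and main results}

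Let \(\Aff\) be the space of affine functions \(r:\bR^d\to\bR\), and write \(dr\) for the linear part of \(r\). Tensor products are taken over \(\bQ\). To a tensor
\[
P=\sum_\nu r_1^\nu\otimes\cdots\otimes r_j^\nu\in\Aff^{\otimes j}
\]
we attach its values at points \(y\in\bR^d\) and a real alternating \(j\)-form:
\[
P(y)=\sum_\nu r_1^\nu(y)\otimes\cdots\otimes r_j^\nu(y)\in\bR^{\otimes j},
\qquad
\omega(P)=\sum_\nu dr_1^\nu\wedge\cdots\wedge dr_j^\nu .
\]
The \emph{index} \(\iota(F)\) is the least \(j\in\{1,\ldots,d\}\) for which some \(P\in\Aff^{\otimes j}\) satisfies
\begin{equation}\label{eq:index}
P(f)=0\quad\text{for all }f\in F,\qquad\text{and}\qquad\omega(P)\neq0 .
\end{equation}
If there is no such \(j\), we put \(\iota(F)=d+1\). Replacing \(P\) by a suitable \(P\otimes r\) shows that \eqref{eq:index} is solvable whenever \(\iota(F)\leq j\leq d\). Since \(\Aff^{\otimes j}\) is free of rank \((d+1)^j\) over the ring \(\bR^{\otimes j}\), the condition concerns the kernel of one explicit \(|F|\times(d+1)^j\) matrix.

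The classification reads as follows.

\begin{maintheorem}\label{thm:A}
Let \(d\geq2\).
\begin{enumerate}
\item Every finite colouring of \(\bR^d\) has a colour class \(C\) such that
\[
\TraceSpec_j(C;F)=\bR^{d-j+1}
\]
for every finite set \(F\subseteq\bR^d\) and every \(j\) with \(\iota(F)\leq j\leq d\).
\item If \(|F|=k\), \(1\leq j<\iota(F)\) and \(a\neq0\), then there is a colouring of \(\bR^d\) with at most \((2k)^{k-1}\) colours in which no copy \(x+AF\) with \(c_j(A)=\pm a\) is monochromatic.
\end{enumerate}
\end{maintheorem}

Thus a non-empty set \(J\) of coefficients can be prescribed exactly when \(\min J\geq\iota(F)\). Graham's theorem holds for \(F\) if and only if \(\iota(F)\leq d\), and Theorem~\ref{thm:BFS} holds for \(F\) if and only if \(\iota(F)\leq2\). The colourings are arbitrary, and so are the real coordinates of \(F\).

\begin{proposition}\label{prop:index}
Let \(F\subseteq\bR^d\) be finite.
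\begin{enumerate}
\item \(\iota(F)=1\) if and only if \(F\) lies in an affine hyperplane.
\item \(\iota(F)\leq2\) if \(F\) is covered by two non-parallel hyperplanes, or if its coordinates are algebraic.
\item If \(2\leq j\leq d\) and every function on \(F\) agrees with a polynomial of degree at most \(j\), then \(\iota(F)\leq j\).
\item If \(d=2\) and \(|F|\leq5\), then \(\iota(F)\leq2\).
\end{enumerate}
\end{proposition}

In particular \(\iota(\Delta)=2\), which recovers Theorem~\ref{thm:BFS} and accounts for the exclusion of \(c_1\). The unit square also has index \(2\), so the question about parallelograms has a positive answer.

For lattice configurations we obtain a density theorem. Here \(d^*\) denotes upper Banach density. The case \(F=\Delta\) is \cite[Theorem~B]{BFS}.

\begin{maintheorem}\label{thm:B}
Let \(d\geq2\), let \(F\subseteq\bZ^d\) be finite, and let \(\delta>0\). There is \(q=q(\delta,F)\in\bN\) such that every \(E\subseteq\bZ^d\) with \(d^*(E)\geq\delta\) satisfies
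\[
q^2\bZ\times q^3\bZ\times\cdots\times q^d\bZ\subseteq\TraceSpec_2(E;F),
\]
and the copies can be taken with \(A\in\Mat_d(\bZ)\).
\end{maintheorem}

\subsection{Relation to polynomial recurrence and Euclidean Ramsey theory}

Both theorems come from a general criterion. Let \(K\) be a field of characteristic zero. A \emph{pattern} is a tuple \(p=(p_1,\ldots,p_k)\) of polynomial maps \(K^m\to K^d\), where \(k\geq2\) and \(d\geq1\). The constant terms are arbitrary. The pattern is \emph{non-degenerate} if, for \(i\neq i'\), the map \(p_i-p_{i'}\) is non-constant and the values of its top-degree homogeneous part span \(K^d\).

A \emph{Fr\'echet polynomial} on a \(\bQ\)-vector space is a finite sum of diagonal restrictions of \(\bQ\)-multilinear maps. An \emph{obstruction} for \(p\) is a tuple of Fr\'echet polynomials \(\Phi_i:K^d\to\bQ\) such that
\begin{equation}\label{eq:obs}
\sum_{i=1}^k\Phi_i(x)=0
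\qquad\text{and}\qquad
\sum_{i=1}^k\Phi_i(x+p_i(t))=1
\qquad\text{for all }x,t .
\end{equation}

\begin{maintheorem}\label{thm:C}
For a non-degenerate pattern \(p\) over a field \(K\) of characteristic zero, the following are equivalent.
\begin{enumerate}
\item Every colouring of \(K^d\) with \((2k)^{k-1}\) colours has a monochromatic set \(\{x+p_1(t),\ldots,x+p_k(t)\}\).
\item Every subset of the discrete group \(K^d\) of positive upper Banach density contains such a set, with \(k\) distinct points.
\item The pattern has no obstruction.
\end{enumerate}
\end{maintheorem}

For \(d=1\), non-degeneracy only asks that the differences be non-constant, and a non-zero constant difference gives a linear obstruction. Hence Theorem~\ref{thm:C} covers all families of distinct polynomials over \(\bQ\), \(\bR\) or \(\bC\). We do not know whether non-degeneracy can be dropped when \(d\geq2\).

Polynomials with zero constant terms are the subject of the polynomial Szemer\'edi theorem \cite{BL}. For integer polynomials with arbitrary constant terms, Bergelson, Leibman and Lesigne \cite{BLL} showed that the only obstructions are congruences. Theorem~\ref{thm:C} is the counterpart over fields, and we follow their strategy of reducing to orbit closures in nilmanifolds.

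The colouring attached to \eqref{eq:obs} is the one that Erd\H os, Graham, Montgomery, Rothschild, Spencer and Straus \cite{E6} used for non-spherical sets. Derivations of \(\bR\) were used by P\'alv\"olgyi \cite{Pa} to construct a cyclic heptagon which is not Euclidean Ramsey. Euclidean Ramsey sets were classified by a tensor condition over the coordinate field in \cite{OA}, and \eqref{eq:index} is modelled on that condition. Those results concern congruent copies in spaces whose dimension grows with the number of colours. Here the dimension is fixed, and we use none of their theorems.

\subsection{The derivation obstruction}

By Proposition~\ref{prop:index}, an index larger than \(2\) requires transcendental coordinates. The next two statements show that such indices occur, and that the number five is sharp.

\begin{obstruction}\label{obs:parabola}
Let \(t_1,\ldots,t_6\in\bR\) be algebraically independent. Then \(F=\{(t_i,t_i^2):1\leq i\leq6\}\) has index \(3\). Hence some finite colouring of the plane has no monochromatic image of \(F\) under an area-preserving affine map.
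\end{obstruction}

\begin{obstruction}\label{obs:generic}
Let \(F\subseteq\bR^d\) consist of \(k\) points whose \(dk\) coordinates are algebraically independent. Then \(\iota(F)\leq2\) if and only if \(k\leq\binom{d+2}{2}\). If \(k\geq(d+1)^d\), then \(\iota(F)=d+1\).
\end{obstruction}

For \(d\geq3\), such a set with \(\binom{d+2}2+1\) points has index \(3\), by Proposition~\ref{prop:index}(3). It therefore satisfies Graham's theorem but not Theorem~\ref{thm:BFS}.

\subsection{Ideas of the proof}

The ergodic part is the implication (3)\(\Rightarrow\)(2) in Theorem~\ref{thm:C}. After a change of parameters, the PET induction of Bergelson \cite{Be} reduces it to the Host--Kra factors. The acting group may have infinite rank, so we use the nilspace structure theorem of Candela and Szegedy \cite{CS1}. It approximates a function by polynomial orbits on nilmanifolds, but the approximation is not equivariant. We therefore need a lower bound which is uniform over all nilmanifolds of a given class. In the absence of an obstruction, we show that the orbit closure of the pattern contains the diagonal. Leibman's nilpotent Szemer\'edi theorem \cite{Le1} then gives the bound.

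The algebraic part shows that one tensor as in \eqref{eq:index} excludes obstructions of all degrees. The leading form of an obstruction vanishes on the cone \(c_j=\cdots=c_d=0\), and the tensor provides differential operators which annihilate it. We replace the coordinate field by a finite-dimensional algebra and degenerate three times. The cone then becomes a determinantal variety, and the operators become the adjoints of its equations. This forces the leading form to vanish.

\tableofcontents

\section{Preliminaries}

\subsection{Patterns and obstructions}

We write \(\Phi^{\tp}\) for the top-degree homogeneous part of an ordinary or Fr\'echet polynomial \(\Phi\), and \(\partial_v\) for the derivative in direction \(v\). A Fr\'echet polynomial restricts to an ordinary polynomial on each rational line. It extends from a subspace to the whole space with the same degree. A \emph{lattice} in a \(\bQ\)-vector space is a finitely generated subgroup.

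For Theorem~\ref{thm:B} we need patterns over a commutative \(\bQ\)-algebra \(R\). Obstructions are again defined by \eqref{eq:obs}. Such a pattern is \emph{non-degenerate} if there is a subfield \(K\subseteq R\) such that, for \(i\neq i'\), the form \((p_i-p_{i'})^{\tp}\) has positive degree, has coefficients in \(K\), and has values on \(K^m\) which span \(K^d\). We put
\[
V=R^d,\qquad W=R^m,\qquad U=V\times W,\qquad y_i(x,t)=x+p_i(t).
\]

\begin{lemma}\label{lem:colour}
Let \(\Phi_1,\ldots,\Phi_k:V\to\bR\) satisfy \(\sum_i\Phi_i=0\). There is a colouring of \(V\) with at most \((2k)^{k-1}\) colours such that \(\sum_i\Phi_i(v_i)\neq\pm1\) whenever \(v_1,\ldots,v_k\) have the same colour.
\end{lemma}

\begin{proof}
Colour \(v\) by the residues of \(\lfloor k\Phi_i(v)\rfloor\) modulo \(2k\), for \(2\leq i\leq k\). For a monochromatic tuple,
\[
\sum_i\Phi_i(v_i)=\sum_{i\geq2}\bigl(\Phi_i(v_i)-\Phi_i(v_1)\bigr)\in2\bZ+(-1,1).\qedhere
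\]
\end{proof}

\begin{lemma}\label{lem:dual}
A pattern has no obstruction if and only if, for all \(D\in\bN\) and \(v\in V\), there is a finitely supported \(\nu:U\to\bQ\) such that
\begin{equation}\label{eq:signed}
\sum_u\nu(u)\Phi(y_i(u))=\Phi(v)
\end{equation}
for every \(i\) and every Fr\'echet polynomial \(\Phi\) on \(V\) of degree at most \(D\). It suffices to consider \(v=0\).
\end{lemma}

\begin{proof}
Translating \(\nu\) in the variable \(x\) changes \(v\) arbitrarily. If \(\nu\) exists for all \(D\), then summing \eqref{eq:obs} against it gives \(1=0\), so there is no obstruction.

For the converse, let \(\mathbf v(v_1,\ldots,v_k)=(v_i^{\otimes n})_{1\leq i\leq k,\,0\leq n\leq D}\). It is enough to show that \(\mathbf v(0,\ldots,0)\) lies in the \(\bQ\)-span of the vectors \(\mathbf v(y_1(u),\ldots,y_k(u))\). If it does not, a separating functional gives Fr\'echet polynomials \(\Phi_i:V\to\bQ\) with \(\sum_i\Phi_i(y_i(u))=0\) for all \(u\) and \(\sum_i\Phi_i\neq0\). The first identity survives when the same derivative is applied to all \(\Phi_i\). We may therefore assume that \(\sum_i\Phi_i\) is a non-zero constant \(c\). Subtracting \(c\) from \(\Phi_1\) and dividing by \(-c\) yields an obstruction.
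\end{proof}

\subsection{Nilmanifolds and Host--Kra factors}

In a nilmanifold \(N=G/\Gamma\), the group \(G\) is always connected and simply connected. Its Lie algebra \(\mathfrak g\) has the rational structure given by \(\Gamma\), and \(m_N\) is the Haar measure. A \emph{horizontal character} is a continuous homomorphism \(\eta:G\to\bR\) with \(\eta(\Gamma)\subseteq\bZ\). It induces a map \(N\to\bR/\bZ\).

Let \(U\) be a countable \(\bQ\)-vector space. A map \(g:U\to N\) is \emph{polynomial} if there is \(D\) such that, on each lattice, \(g(u)=\exp(\alpha(u))\Gamma\) for some \(\mathfrak g\)-valued polynomial \(\alpha\) of degree at most \(D\). It is \emph{equidistributed} if its averages along every F\o lner sequence converge weakly to \(m_N\). The following version of Leibman's criterion \cite{Le2} is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:equi}
If a polynomial map \(g:U\to N\) is not equidistributed, then \(\eta\circ g\) is constant in \(\bR/\bZ\) for some non-trivial horizontal character \(\eta\).
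\end{lemma}

\begin{lemma}\label{lem:leibman}
For all \(s,k\in\bN\) and \(\delta>0\), there is \(L=L(s,k,\delta)\in\bN\) with the following property. Let \(h_1,\ldots,h_k\) be measure-preserving transformations of a probability space which generate a nilpotent group of class at most \(s\). If \(0\leq\varphi\leq1\) and \(\int\varphi\geq\delta\), then
\[
\sum_{n=1}^L\int\prod_{i=1}^k\varphi\circ h_i^n\geq\frac1L .
\]
\end{lemma}

\begin{proof}
Leibman's theorem \cite{Le1} states that, for such \(h_i\) and any set \(B\) of positive measure, \(\bigcap_ih_i^{-n}B\) has positive measure for some \(n\geq1\). Let \(\mathcal F\) be the free nilpotent group of class \(s\) on \(k\) generators. Counterexamples for \(L=1,2,\ldots\) define invariant measures on \([0,1]^{\mathcal F}\), and a weak limit point contradicts that theorem.
\end{proof}

Let a countable \(\bQ\)-vector space \(V\) act ergodically on a standard probability space \((X,\mu)\), by transformations \(T^v\). The Host--Kra seminorms \cite{HK,CS1} of a bounded real function \(\phi\) satisfy
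\begin{equation}\label{eq:HK}
\hk{\phi}_1=\Bigl|\int\phi\,d\mu\Bigr|,
\qquad
\hk{\phi}_{n+1}^{2^{n+1}}=\lim\bE_v\hk{\phi\cdot\phi\circ T^v}_n^{2^n},
\end{equation}
where the limit is along any asymptotically invariant sequence of probability measures on \(V\). The increasing invariant \(\sigma\)-algebras \(\cZ_s\) are characterized by the property that \(\hk\phi_{s+1}=0\) if and only if \(\bE(\phi\mid\cZ_s)=0\). Put \(\cZ_\infty=\bigvee_s\cZ_s\).

\begin{proposition}\label{prop:structure}
Let \(\phi:X\to[0,1]\) be \(\cZ_s\)-measurable, and let \(\varepsilon>0\). There are a nilmanifold \(N=G/\Gamma\) of class at most \(s\), a measure-preserving map \(\pi:X\to N\) and a continuous \(\varphi:N\to[0,1]\) such that \(\|\phi-\varphi\circ\pi\|_1<\varepsilon\). Moreover, for almost every \(x\), the map \(v\mapsto\pi(T^vx)\) is polynomial and has dense image.
\end{proposition}

\begin{proof}
We use the following results. The basic theory of nilspaces is in \cite{Ca1,Ca2}.
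\begin{enumerate}
\item[(a)] The factor \(\cZ_s\) is isomorphic to a compact \(s\)-step nilspace \(Z\), with its Haar measure, on which \(V\) acts by translations. The Host--Kra measure \(\mu^{[n]}\) maps to the Haar measure on the cube set \(C^n(Z)\) \cite[Theorems~4.2 and~5.11]{CS1}.
\item[(b)] The nilspace \(Z\) is an inverse limit, under fibrations, of compact nilspaces of finite rank. Haar measures have full support and are preserved by fibrations \cite[\S\S2.2, 2.7]{Ca2}.
\item[(c)] A compact \(s\)-step nilspace of finite rank whose \(s\)-cube set is connected is toral \cite[Theorem~1.10]{CS2}. A toral nilspace is a nilmanifold \(G/\Gamma\) with a filtration of degree \(s\) by connected, simply connected groups \(G_l\) \cite[Theorem~2.9.17 and Remark~2.9.19]{Ca2}.
\end{enumerate}

The cube group \(C^n(V)\cong V^{n+1}\) acts ergodically on \(\mu^{[n]}\). Indeed, \(\mu^{[n+1]}\) is the relatively independent square of \(\mu^{[n]}\) over the \(\sigma\)-algebra invariant under the diagonal action. A function invariant under the diagonal action on each half is measurable with respect to that \(\sigma\)-algebra, and induction applies.

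We claim that \(C^n(Z)\) is connected. Let \(Z_l\) be the canonical \(l\)-step factor of \(Z\), and assume that \(C^n(Z_{l-1})\) is connected. Then \(C^n(Z_l)\) is a principal bundle over \(C^n(Z_{l-1})\). Its structure group \(Q\) is compact abelian and commutes with \(C^n(V)\). A clopen set \(O\subseteq C^n(Z_l)\) is invariant under an open subgroup \(Q'<Q\). Every non-empty \(Q'\)-invariant clopen set projects onto the connected base. Such sets are therefore determined by their intersection with one fibre, and there are finitely many of them. The divisible group \(C^n(V)\) permutes them, so it fixes \(O\). By ergodicity and full support, \(O\) is trivial. This proves the claim.

By (b) and (c), the finite-rank factors \(N\) of \(Z\) are nilmanifolds, and one of them carries a function \(\varphi\) as required. Almost every point of \(Z\) has a dense orbit, and each map \(v\mapsto\pi(T^vx)\) is a nilspace morphism.

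It remains to lift a morphism \(g:\bZ^r\to G/\Gamma\) to a polynomial sequence adapted to the filtration. By induction on \(s\), there is such a lift modulo \(G_s\). It differs from \(g\) by a polynomial of degree at most \(s\) with values in the torus \(G_s/(G_s\cap\Gamma)\), and this polynomial lifts to \(G_s\). The logarithm of the resulting lift has degree bounded in terms of \(s\).
\end{proof}

\subsection{Density and the correspondence principle}

For a subset \(E\) of an abelian group \(V\), the upper Banach density is
\begin{equation}\label{eq:density}
d^*(E)=\inf_S\ \sup_{x\in V}\frac{|E\cap(x+S)|}{|S|},
\end{equation}
where \(S\) runs over non-empty finite multisets in \(V\). It equals the largest value that an invariant mean takes on \(E\). In particular, every finite colouring has a class of positive density.

Let \(V_0<V\) be countable. A maximizing mean defines a shift-invariant measure \(\mu\) on \(\{0,1\}^{V_0}\), for which the basic cylinder \(B\) has measure \(d^*(E)\). If \(\mu(\bigcap_iT^{-v_i}B)>0\), then \(E\) contains a translate of \(\{v_1,\ldots,v_k\}\). This is the form of Furstenberg's correspondence principle that we use.

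\section{The algebraic trace model}

\subsection{The model patterns}

Let \(M(c_1,\ldots,c_d)\) be the companion matrix which maps \(e_i\) to \(e_{i+1}\) for \(i<d\) and has last column
\[
\bigl((-1)^{d-1}c_d,\ldots,-c_2,c_1\bigr)^T .
\]
Its characteristic coefficients are \(c_1,\ldots,c_d\). As in \cite{BFS}, the free trace parameter is the lower right entry. We consider two cases.

In the \emph{real case}, \(R=\bR\), \(1\leq j\leq d\), and \(a=(a_j,\ldots,a_d)\) is any real tuple. We put \(\mathcal G=\SL_d(\bR)\).

In the \emph{universal case}, \(R=\bQ[z_2,\ldots,z_d]\), \(j=2\), and \(a=(z_2,\ldots,z_d)\). We let \(\mathcal G\) be the set of products \(gS_v\), where \(g\in\SL_d(\bQ)\), \(v\in R^{d-1}\), and \(S_v\) is the identity matrix with its last column replaced by \((v,1)^T\).

\begin{lemma}\label{lem:model}
In both cases there is a polynomial map \(\cA:R^m\to\Mat_d(R)\) with the following properties.
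\begin{enumerate}
\item \(c_l(\cA(t))=a_l\) for all \(t\) and all \(l\geq j\).
\item Its image contains \(gM(b,a)g^{-1}\) for all \(g\in\mathcal G\) and \(b\in R^{j-1}\).
\item The pattern \((\cA f)_{f\in F}\) is non-degenerate for every finite \(F\) with at least two points, where \(F\subseteq\bR^d\) in the real case and \(F\subseteq\bQ^d\) in the universal case.
\end{enumerate}
\end{lemma}

\begin{proof}
Elements of \(\mathcal G\) are products of boundedly many elementary matrices. Hence there is a product \(\gamma(w)\) of elementary matrices, with independent variables as entries, whose image contains \(\mathcal G\). Put
\[
\cA_0=\gamma(w)\,M(b_1+\zeta^{n},b_2,\ldots,b_{j-1},a)\,\gamma(w)^{-1},
\]
where \(\zeta\) is a new variable and \(n\) is large. For \(j=1\) the variables \(b\) and \(\zeta\) are absent. For \(j\geq2\), the top form of \(\cA_0\) is \(\zeta^n(\gamma e_de_d^T\gamma^{-1})^{\tp}\), which has rational coefficients. In all cases \(\cA_0\) has larger degree than its trace. Thus \(\cA_0^{\tp}\) is non-zero and traceless, and so it is not scalar.

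Let \(u\) be a variable column vector, let \(J\) be a variable skew-symmetric matrix, and put \(\Xi=uu^TJ\). Then \(\Xi^2=0\). Define
\[
\cA=(I+\Xi)\cA_0(I-\Xi).
\]
Properties (1) and (2) are clear. For a non-zero vector \(f\) and a non-zero linear form \(\xi\),
\[
\xi\bigl(\Xi\cA_0^{\tp}\Xi f\bigr)=\xi(u)\cdot\bigl(u^TJ\cA_0^{\tp}u\bigr)\cdot\bigl(u^TJf\bigr)
\]
is a product of non-zero polynomials. Hence \((\cA f)^{\tp}=-\Xi\cA_0^{\tp}\Xi f\), and its values span. Applying this to the differences of points of \(F\) gives (3).
\end{proof}

\subsection{A uniqueness theorem on the cone}

The next result is the main algebraic step.

\begin{proposition}\label{prop:unique}
Let \(K\) be a finitely generated field of characteristic zero, and let \(1\leq j\leq d\). Let \(\rho_l^\nu\in K^d\) be finitely many row vectors with
\[
\omega=\sum_\nu\rho_1^\nu\wedge\cdots\wedge\rho_j^\nu\neq0 .
\]
Let \(\psi:\Mat_d(K)\to\bC\) be a homogeneous Fr\'echet polynomial. Suppose that
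\begin{equation}\label{eq:pde}
\sum_\nu\partial_{v_1\rho_1^\nu}\cdots\partial_{v_j\rho_j^\nu}\,\psi=0
\end{equation}
for all column vectors \(v_1,\ldots,v_j\in K^d\), and that
\begin{equation}\label{eq:cone}
\psi\bigl(\lambda\,gM(b,0)g^{-1}\bigr)=0
\end{equation}
for all \(\lambda\in K\), \(g\in\SL_d(K)\) and \(b\in K^{j-1}\). Then \(\psi=0\).
\end{proposition}

\begin{proof}
Suppose that \(\psi\neq0\). Its degree \(n\) is positive by \eqref{eq:cone}.

\smallskip
\emph{Step 1: passing to a finite-dimensional algebra.} Put
\[
K_\bC=K\otimes\bC,\qquad\cR=K^{\otimes n}\otimes\bC,\qquad\cM=\Mat_d(K)^{\otimes n}\otimes\bC ,
\]
and let a superscript \(S\) denote invariants under permutations of the \(n\) factors. The ring \(\cR\) arises from a finitely generated algebra by inverting symmetric elements \(\lambda^{\otimes n}\). By Noether's finiteness theorem, \(\cR^S\) is Noetherian, and \(\cR\) and \(\cM^S\) are finitely generated \(\cR^S\)-modules.

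Homogeneous polynomials of degree \(n\) correspond to linear functionals on \(\cM^S\), through \(A^{\otimes n}\mapsto\psi(A)\). Conditions \eqref{eq:pde} and \eqref{eq:cone} say that the functional vanishes on a certain subspace. The solutions are preserved by \(\psi\mapsto\psi(\lambda\,\cdot\,)\) for \(\lambda\in K\), and the elements \(\lambda^{\otimes n}\) span \(\cR^S\). Hence this subspace is a proper submodule. By Nakayama's lemma, we may replace \(\psi\) by a non-zero solution which vanishes on \(\mathfrak n\cM^S\) for some maximal ideal \(\mathfrak n\subseteq\cR^S\).

The field \(\cR^S/\mathfrak n\) has at most countable dimension over \(\bC\), so it equals \(\bC\). Thus \(\cR/\mathfrak n\cR\) is finite-dimensional, and
\[
\mathfrak a=\{\lambda\in K_\bC:\lambda\otimes1\otimes\cdots\otimes1\in\mathfrak n\cR\}
\]
is an ideal of finite codimension. The symmetric multilinear form of \(\psi\) vanishes on \(\mathfrak n\cM\), so it factors through \(\Mat_d(K_\bC/\mathfrak a)\) in each variable. The ring \(K_\bC\) is regular. After shrinking \(\mathfrak a\) to a product of powers of maximal ideals, we may regard \(\psi\) as an ordinary complex polynomial on \(\Mat_d(\cO)\), where
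\[
\cO=\prod_\sigma\cO_\sigma,\qquad
\cO_\sigma\cong\bC[\epsilon_1,\ldots,\epsilon_\tau]/(\epsilon_1,\ldots,\epsilon_\tau)^{n_0}.
\]
The product is finite, and \(\sigma\) denotes the field embedding \(K\to\cO_\sigma\to\bC\).

The image of \(K\) is a \(\bQ\)-subspace which spans \(\cO\), so it is Zariski dense. Hence \eqref{eq:pde} holds for all \(v_l\in\cO^d\). The group \(\SL_d(\cO)\) is generated by elementary matrices, so \eqref{eq:cone} also holds over \(\cO\). Units of \(\cO\) have \(d\)-th roots, so we may even take \(g\in\GL_d(\cO)\) there. Consequently, \(\psi\) vanishes on
\[
\cC=\{A\in\Mat_d(\cO):A\text{ has a cyclic vector and }c_j(A)=\cdots=c_d(A)=0\}.
\]

\smallskip
\emph{Step 2: simplifying the operators.} Suppose that weights are assigned to the coordinates, and that an operator with constant coefficients annihilates \(\psi\). Then the highest-weight part of \(\psi\) is annihilated by the part of the operator which lowers weights least. If the weights come from a \(\bC^\times\)-action preserving \(\cC\), that part of \(\psi\) still vanishes on \(\cC\). We use this twice.

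View \(\Mat_d(\cO_\sigma)\) as the space of complex matrices with \(d\) columns, whose rows are indexed by the basis vectors \(\epsilon^\alpha e_i\) of \(\cO_\sigma^d\). Take \(v_1,\ldots,v_j\) from this basis, for one \(\sigma\).

First use the automorphisms \(\epsilon\mapsto\lambda\epsilon\) of \(\cO\). This replaces each \(\rho_l^\nu\) in \eqref{eq:pde} by its constant term \(\sigma(\rho_l^\nu)\). Antisymmetrizing in \(v_1,\ldots,v_j\), we get
\[
\sum_{|I|=j}\sigma(\omega_I)\,\Delta_{v,I}\,\psi=0,
\qquad
\Delta_{v,I}=\det\bigl(\partial_{v_le_i^T}\bigr)_{1\leq l\leq j,\ i\in I},
\]
where \(\omega_I\) are the coefficients of \(\omega\).

Next use conjugation by \(\operatorname{diag}(\lambda^{w_1},\ldots,\lambda^{w_d})\), where the sums \(\sum_{i\in I}w_i\) are distinct. This isolates one set \(I\) with \(\omega_I\neq0\), the same for all \(v\) and \(\sigma\). After conjugating by a permutation matrix, \(I=\{1,\ldots,j\}\). We now have a non-zero polynomial \(\psi\) which vanishes on \(\cC\) and satisfies \(\Delta_{v,I}\psi=0\) for all \(v\) and \(\sigma\).

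\smallskip
\emph{Step 3: degenerating the cone.} Write a matrix as \((B\mid A')\), where \(B\) consists of the first \(j\) columns. Let \(\psi_1\neq0\) be the part of \(\psi\) of highest degree in \(B\). It is still annihilated by all \(\Delta_{v,I}\). We claim that \(\psi_1(B\mid A')=0\) whenever every component \(B_\sigma\) has a non-zero vector of \(\bC^j\) in its kernel.

Using blocks of sizes \(j-1\) and \(d-j+1\), with entries in \(\cO\), put
\[
A_\lambda=
\begin{pmatrix}I&0\\L&I\end{pmatrix}
\begin{pmatrix}\lambda Z&Y\\0&N\end{pmatrix}
\begin{pmatrix}I&0\\-L&I\end{pmatrix}
=
\begin{pmatrix}\lambda Z-YL&Y\\ \lambda LZ-(LY+N)L&LY+N\end{pmatrix}.
\]
Let \(N'\) and \(Y'\) denote \(N\) and \(Y\) with their first columns deleted.

The characteristic polynomial of \(N\) is an affine function of its first column. The linear part is given by cofactors which depend only on \(N'\). It is invertible exactly when the first coordinate functional is cyclic for \(N\). This is a Zariski open condition on \(N'\), and it holds when \(N'\) has ones on the superdiagonal and zeros elsewhere. Hence a generic \(N'\) extends to a cyclic matrix \(N\) with characteristic polynomial \(X^{d-j+1}\).

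For such \(N\) and generic \(Z\), we have \(A_\lambda\in\cC\) for all \(\lambda\in\bC^\times\). Cyclicity can be checked modulo the radical, where the two diagonal blocks are cyclic with coprime characteristic polynomials. Taking the leading coefficient in \(\lambda\) of \(\psi(A_\lambda)=0\), we obtain
\[
\psi_1\begin{pmatrix}Z&0&Y'\\LZ&0&LY'+N'\end{pmatrix}=0 .
\]
These matrices are Zariski dense among those whose \(j\)-th column is zero. We may also conjugate \(A_\lambda\), separately in each component \(\sigma\), by any element of \(\GL_j(\bC)\times\{I_{d-j}\}\). This preserves \(\cC\) and the splitting of the columns, and it moves the kernel vector \(e_j\) to any non-zero vector of \(\bC^j\). The claim follows.

\smallskip
\emph{Step 4: conclusion.} Thus \(\psi_1\) vanishes on the product of an affine space and the varieties \(\{\operatorname{rank}_\bC B_\sigma<j\}\). Determinantal ideals are prime \cite{BV}, so \(\psi_1=\sum_\beta m_\beta h_\beta\), where the \(m_\beta\) are \(j\times j\) minors of the complex matrices \(B_\sigma\). For the Fischer inner product \(\langle h,h'\rangle=(h(\partial)\overline{h'})(0)\), the adjoint of multiplication by \(m_\beta\) is \(m_\beta(\partial)\). This is one of the operators \(\Delta_{v,I}\). Hence
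\[
\langle\psi_1,\psi_1\rangle=\sum_\beta\langle h_\beta,m_\beta(\partial)\psi_1\rangle=0,
\]
a contradiction.
\end{proof}

\subsection{The model patterns have no obstruction}

\begin{proposition}\label{prop:noobs}
The pattern \((\cA f)_{f\in F}\) from Lemma~\ref{lem:model} has no obstruction in the real case if \(\iota(F)\leq j\). In the universal case it has no obstruction for any \(F\subseteq\bQ^d\).
\end{proposition}

\begin{proof}
Let \((\Phi_f)\) be an obstruction, and put \(\Psi(x,A)=\sum_f\Phi_f(x+Af)\). Then \(\Psi(0,0)=0\), while \(\Psi(x,A)=1\) for \(A\) in the image of \(\cA\).

\emph{The real case.} The form \(\Psi^{\tp}\) has degree \(n\geq1\). Fix \(g\in\SL_d(\bR)\), \(b\in\bR^{j-1}\) and \(\lambda>0\). For rational \(\rho>0\), the matrix
\[
A_\rho=\rho\lambda\,gM\bigl(b,(\rho\lambda)^{-j}a_j,\ldots,(\rho\lambda)^{-d}a_d\bigr)g^{-1}
\]
has \(c_l=a_l\) for \(l\geq j\). It is conjugate to its companion matrix by a matrix of positive determinant, so it lies in the image of \(\cA\). The coefficient of \(\rho^n\) in \(\Psi(\rho x,A_\rho)=1\) gives
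\[
\Psi^{\tp}\bigl(x,\lambda\,gM(b,0)g^{-1}\bigr)=0 .
\]
By polynomiality along the rational lines \(\lambda+\bQ\), this holds for all real \(\lambda\).

Let \(P=\sum_\nu r_1^\nu\otimes\cdots\otimes r_j^\nu\) satisfy \eqref{eq:index}. Identify \((x,A)\) with the affine map \(y\mapsto x+Ay\), and write \(vr\) for the map \(y\mapsto r(y)v\). For \(f\in F\),
\[
\sum_\nu\partial_{v_1r_1^\nu}\cdots\partial_{v_jr_j^\nu}\bigl[\Phi_f(x+Af)\bigr]
=\sum_\nu\bigl(\partial_{r_1^\nu(f)v_1}\cdots\partial_{r_j^\nu(f)v_j}\Phi_f\bigr)(x+Af)=0,
\]
because the middle expression is a \(\bQ\)-linear function of \(P(f)\). Thus these operators annihilate \(\Psi\), and hence \(\Psi^{\tp}\).

Differentiate \(\Psi^{\tp}\) in \(x\) until the result is non-zero and independent of \(x\). We obtain a homogeneous \(\psi(A)\) satisfying \eqref{eq:pde}, with \(\rho_l^\nu=dr_l^\nu\), and \eqref{eq:cone} over \(\bR\). Restrict it to a finitely generated field containing the entries of the \(\rho_l^\nu\) and of a matrix where \(\psi\neq0\). This contradicts Proposition~\ref{prop:unique}.

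\emph{The universal case.} Let \(\psi\) be the top form of \(\Psi(0,\cdot)\). It has degree \(n\geq1\), and \(\psi(A)=\sum_f\Phi_f^{(n)}(Af)\), where \(\Phi_f^{(n)}\) is the component of degree \(n\). Apply \(\Psi(0,\cdot)\) to \((gS_v)M(\rho b,a)(gS_v)^{-1}\), with \(b\in R\), and take the coefficient of \(\rho^n\). With \(\xi=e_d^Tg^{-1}\), this shows that the Fr\'echet polynomial
\[
\Theta(u)=\psi(gu\,\xi),\qquad u\in R^d,
\]
vanishes at all points \((bv,b)\).

Given \(u'\in R^{d-1}\) and \(y\in R\), take \(b=1+\rho y\) and \(v=u'\sum_{l<l_0}(-\rho y)^l\). Then \(bv=u'-(-\rho y)^{l_0}u'\). Hence the polynomial \(\rho\mapsto\Theta(u',1+\rho y)\) is divisible by \(\rho^{l_0}\) for every \(l_0\). Therefore \(\Theta=0\), that is,
\[
\sum_f\xi(f)^n\,\Phi_f^{(n)}(u)=0\qquad\text{for all }u\in R^d\text{ and all rational row vectors }\xi .
\]
It follows that \(\sum_ff^\alpha\Phi_f^{(n)}=0\) for every monomial \(f^\alpha\) of degree \(n\). Writing \(Af=\sum_if_iAe_i\) and expanding by multilinearity gives \(\psi=0\), a contradiction.
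\end{proof}

\section{Control by the Host--Kra factors}

Let \(R\) be a countable commutative \(\bQ\)-algebra with a subfield \(K\). A polynomial map \(q:R^m\to R^d\) of degree \(e\geq1\) is \emph{regular} if \(q^{\tp}\) has coefficients in \(K\) and, for some \(h_1,\ldots,h_{e-1}\in K^m\), the linear map
\[
\partial_{h_1}\cdots\partial_{h_{e-1}}q^{\tp}:K^m\to K^d
\]
is onto. This is a Zariski open condition on forms of degree \(e\). A pattern is \emph{regular} if all its differences \(p_i-p_{i'}\), \(i\neq i'\), are regular.

\subsection{A change of parameters}

\begin{lemma}\label{lem:reparam}
If \(p\) is non-degenerate, then \(p\circ\theta\) is regular for some surjective polynomial map \(\theta:R^{m'}\to R^m\).
\end{lemma}

\begin{proof}
Let \(q\) be one of the forms \((p_i-p_{i'})^{\tp}\), and let \(e\) be its degree. Choose \(w_1,\ldots,w_d\in K^m\) such that the vectors \(q(w_l)\) form a basis. Take variables \(\tau_0,\ldots,\tau_d\) and \(x_\beta\), for \(\beta\in\{1,\ldots,e\}^d\), and put
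\[
m_{l,a}=\prod_{\beta:\,\beta_l=a}x_\beta,
\qquad
\theta_q=\sum_{l=1}^d\bigl(\tau_lm_{l,1}+\tau_0m_{l,2}+\cdots+\tau_0m_{l,e}\bigr)w_l .
\]
The monomials \(m_{l,a}\) and \(m_{l',a'}\) share a variable unless \(l=l'\) and \(a\neq a'\). Hence the coefficient of \(\tau_l\tau_0^{e-1}\prod_\beta x_\beta\) in \(q\circ\theta_q\) is \(e!\,q(w_l)\). Applying \(\partial_{\tau_0}^{e-1}\prod_\beta\partial_{x_\beta}\) shows that \(q\circ\theta_q\) is regular.

Now use disjoint sets of variables for the different forms, and put \(\theta=t+\sum_q\zeta_q^{n_q}\theta_q\). Here \(t\in R^m\) and the \(\zeta_q\) are further variables, and the exponents make all summands of the sum have the same degree. The map \(\theta\) is onto. The form \(q\circ\theta^{\tp}\) restricts to the regular form \(\zeta_q^{en_q}\,q\circ\theta_q\) on a coordinate subspace, so it is regular.
\end{proof}

\subsection{The PET induction}

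Let \(V=R^d\) act ergodically on \((X,\mu)\). Let \(\bE_t\) be the invariant mean on \(W=R^m\) given by a F\o lner sequence and a non-principal ultrafilter.

\begin{proposition}\label{prop:PET}
Let \((q_0,\ldots,q_k)\) be a regular pattern, and let \(\phi_0,\ldots,\phi_k\) be real functions bounded by \(1\). If \(\bE(\phi_1\mid\cZ_\infty)=0\), then
\[
\mathcal I:=\bE_t\int\prod_{i=0}^k\phi_i\circ T^{q_i(t)}\,d\mu=0 .
\]
\end{proposition}

\begin{proof}
We may subtract the same polynomial from all \(q_i\). Subtracting a member \(q_r\), \(r\neq1\), which maximizes \(\deg(q_1-q_r)\), and relabelling, we may assume that \(q_0=0\) and that \(q_1\) has the largest degree \(e\). Put \(u_t=\prod_{i\geq1}\phi_i\circ T^{q_i(t)}\). For every finite set \(S\subseteq W\), invariance and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:vdc}
\mathcal I^2\leq\frac1{|S|^2}\sum_{h,h'\in S}\bigl|\bE_t\langle u_{t+h-h'},u_t\rangle\bigr| .
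\end{equation}

Suppose that \(e=1\). The constant terms can be absorbed into the functions, and then all differences are surjective linear maps. We claim that \(|\mathcal I|\leq\hk{\phi_1}_k\). For \(k=1\), this is the mean ergodic theorem. For \(k>1\), induction bounds the terms in \eqref{eq:vdc} by \(\hk{\phi_1\cdot\phi_1\circ T^{q_1(h-h')}}_{k-1}\). Let \(S\) run through a F\o lner sequence. The distribution of \(q_1(h-h')\) is asymptotically invariant in \(V\), so \eqref{eq:HK} and H\"older's inequality prove the claim.

For \(e\geq2\), we use induction on the \emph{type}. This is the sequence which lists, for each degree from the highest down, the number of distinct top forms of that degree among \(q_1,\ldots,q_k\). Types are well ordered lexicographically. The average \(\bE_t\langle u_{t+h},u_t\rangle\) involves the polynomials \(q_i(t+h)\) and \(q_i(t)\), for \(i\geq1\). When \(q_i\) is linear, we merge the two corresponding functions and keep only \(q_i(t)\).

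The new family is regular for \emph{generic} \(h\in K^m\), meaning for \(h\) outside a proper algebraic set. Only the differences
\[
q_i(t+h)-q_{i'}(t)=(q_i-q_{i'})(t)+\bigl(q_i(t+h)-q_i(t)\bigr),\qquad\deg q_i\geq2,
\]
need checking. Suppose that \(i\neq i'\) and \(\deg(q_i-q_{i'})\geq\deg q_i-1\). Then the component of degree \(\deg(q_i-q_{i'})\) has coefficients in \(K\), depends polynomially on \(h\), and is regular at \(h=0\). In the remaining cases the top form is \(\partial_hq_i^{\tp}\), which is regular for generic \(h\).

Choose \(q_r\) of least degree among \(q_1,\ldots,q_k\), with \(q_r^{\tp}\neq q_1^{\tp}\) if possible, and subtract \(q_r(t)\) from the new family. The number of top forms of degree \(\deg q_r\) drops by one, and the numbers in higher degrees do not change. Thus the type decreases.

The polynomial \(q_1(t+h)-q_r(t)\), which carries \(\phi_1\), still has the largest degree. Its degree is \(e\) unless all top forms coincide. In that case its degree is \(e-1\), and no member of the family has degree \(e\).

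By induction, \(\bE_t\langle u_{t+h},u_t\rangle=0\) for generic \(h\). We can choose arbitrarily large sets \(S=\{h,2h,\ldots,nh\}\) whose non-zero differences are all generic. Then \eqref{eq:vdc} gives \(\mathcal I^2\leq1/n\).
\end{proof}

\section{The dynamical recurrence theorem}

\subsection{Statement of the theorem}

\begin{theorem}\label{thm:dyn}
Let \(R\) be a countable commutative \(\bQ\)-algebra, let \(p\) be a non-degenerate pattern over \(R\) with no obstruction, and let \(\Pi:W\to R\) be a non-zero polynomial. For every measure-preserving action of \(V\) on a standard probability space \((X,\mu)\), and every \(B\subseteq X\) with \(\mu(B)>0\), there is \(t\in W\) such that
\[
\Pi(t)\neq0\qquad\text{and}\qquad\mu\Bigl(\bigcap_{i=1}^kT^{-p_i(t)}B\Bigr)>0 .
\]
\end{theorem}

\subsection{Finding the diagonal}

\begin{proposition}\label{prop:diag}
Let \(p\) be a pattern over \(R\) with no obstruction, and let \(g:V\to N=G/\Gamma\) be polynomial. There are \(\kappa\in G^k\) and a connected rational subgroup \(H<G^k\) such that the map
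\[
u\mapsto\bigl(g(y_1(u)),\ldots,g(y_k(u))\bigr),\qquad u\in U,
\]
is equidistributed in \(Y=\kappa H\Gamma^k/\Gamma^k\), and \((g(v),\ldots,g(v))\in Y\) for every \(v\in V\).
\end{proposition}

\begin{proof}
Choose \(\kappa_i\in G\) with \(g(y_i(0))=\kappa_i\Gamma\). For a lattice \(\Lambda<U\), let \(V_\Lambda\) be the lattice generated by the sets \(y_i(\Lambda)\). Call a connected rational subgroup \(H<G^k\), with Lie algebra \(\mathfrak h\), \emph{admissible} if there is \(D\) with the following property. For every \(\Lambda\), there are polynomials \(\alpha_i:V_\Lambda\to\mathfrak g\) of degree at most \(D\) such that
\begin{gather}
g(v)=\kappa_i\exp(\alpha_i(v))\Gamma\qquad(v\in V_\Lambda,\ 1\leq i\leq k),\label{eq:lift}\\
\alpha(u):=\bigl(\alpha_i(y_i(u))\bigr)_{i}\in\mathfrak h\quad(u\in\Lambda),\qquad\alpha(0)=0.\label{eq:inH}
\end{gather}
The group \(G^k\) is admissible: multiply a lift of \(g\) by \(\kappa_i^{-1}\) on the left and by a suitable element of \(\Gamma\) on the right. Let \(H\) be admissible of least dimension.

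We first locate the diagonal. Given \(v\in V\), take \(\nu\) from Lemma~\ref{lem:dual}, and let \(\Lambda\) contain its support and the point \((v,0)\). Then \(v\in V_\Lambda\), and \eqref{eq:signed} gives
\[
\bigl(\alpha_i(v)\bigr)_i=\sum_u\nu(u)\alpha(u)\in\mathfrak h .
\]
By \eqref{eq:lift}, \((g(v),\ldots,g(v))\in Y\).

The maps \(\exp\alpha(u)\) define a polynomial map \(U\to H/(H\cap\Gamma^k)\). Suppose that it is not equidistributed. Lemma~\ref{lem:equi} gives a non-trivial horizontal character \(\eta\) of \(H\), which we identify with its differential, such that \(\eta(\alpha(u))\in\bZ\) for all \(u\in\Lambda\) and all choices of \(\Lambda\) and \(\alpha_i\). We show that \(\ker\eta\) is admissible, contrary to minimality.

Fix \(\Lambda\). The tuples \((\beta_i)\) of polynomials \(V_\Lambda\to\mathfrak g\) of degree at most \(D\) which satisfy \eqref{eq:inH} form a finite-dimensional real vector space. This space and the linear map \((\beta_i)\mapsto\eta(\beta(\cdot))\) are defined over \(\bQ\). The integer-valued polynomials on \(\Lambda\) in the image form a finitely generated group \(\mathcal Q\). Choose rational preimages of a basis of \(\mathcal Q\). Their values lie in a fixed lattice of \(\mathfrak g_\bQ\), and \(\exp\) maps a suitable multiple of that lattice into \(\Gamma\). Hence there is \(n\in\bN\) such that every element of \(n\mathcal Q\) equals \(\eta(\beta(\cdot))\) for a tuple \((\beta_i)\) as above with
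\[
\exp(\beta_i(V_\Lambda))\subseteq\Gamma,\qquad1\leq i\leq k .
\]

Now choose the \(\alpha_i\) for the larger lattice \(\Lambda'=(nD'!)^{-1}\Lambda\), where \(D'=D\max_i\deg y_i\). The polynomial \(\eta(\alpha(\cdot))\) has degree at most \(D'\), is integer-valued on \(\Lambda'\), and vanishes at \(0\). Its expansion in binomial coefficients shows that its values on \(\Lambda\) are divisible by \(n\). Its restriction to \(\Lambda\) therefore lies in \(n\mathcal Q\). Take the corresponding \(\beta_i\), and define \(\alpha_i'\) on \(V_\Lambda\) by
\[
\exp\alpha_i'=\exp(\alpha_i)\exp(-\beta_i).
\]
By the Baker--Campbell--Hausdorff formula, the degrees of the \(\alpha_i'\) are bounded independently of \(\Lambda\). They satisfy \eqref{eq:lift}, and they satisfy \eqref{eq:inH} with \(\ker\eta\) in place of \(\mathfrak h\). This is the required contradiction.
\end{proof}

\begin{lemma}\label{lem:uniform}
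In Proposition~\ref{prop:diag}, suppose that \(g\) has dense image and that \(G\) has class at most \(s\). If \(\varphi:N\to[0,1]\) is continuous and \(\int\varphi\,dm_N\geq\delta\), then
\[
\int_Y\varphi\otimes\cdots\otimes\varphi\,dm_Y\geq L^{-2},\qquad L=L(s,k,\delta).
\]
\end{lemma}

\begin{proof}
The closed set \(Y\) contains \((z,\ldots,z)\) for every \(z\in N\). For \(\xi\in\mathfrak h_\bQ\), write \(\kappa\exp(\xi)\kappa^{-1}=(h_1(\xi),\ldots,h_k(\xi))\). For fixed \(n\geq1\) and \(z\in N\), the map \(\xi\mapsto(h_i(\xi)^nz)_i\) is polynomial and has dense image in \(Y\). It is equidistributed by Lemma~\ref{lem:equi}. On the other hand, Lemma~\ref{lem:leibman} gives
\[
\sum_{n=1}^L\int_N\prod_i\varphi\bigl(h_i(\xi)^nz\bigr)\,dm_N(z)\geq\frac1L
\]
for every \(\xi\). Average over \(\xi\) and use dominated convergence.
\end{proof}

\subsection{Proof of the dynamical theorem}

By ergodic decomposition, we may assume that the action is ergodic. By Lemma~\ref{lem:reparam}, we may assume that \(p\) is regular. Indeed, a surjective change of parameters preserves the absence of obstructions and keeps \(\Pi\) non-zero. Put
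\[
\mathcal I(\phi)=\bE_t\int\prod_{i=1}^k\phi\circ T^{p_i(t)}\,d\mu .
\]
If \(\Pi^{\tp}(h)\neq0\), then each progression \(t+\bZ h\) contains at most \(\deg\Pi\) zeros of \(\Pi\). The zero set therefore has mean zero, and it suffices to prove that \(\mathcal I(1_B)>0\).

The set \(B_1=\{\bE(1_B\mid\cZ_\infty)\geq\mu(B)/2\}\) has positive measure. Proposition~\ref{prop:PET} gives
\[
\mathcal I(1_B)=\mathcal I\bigl(\bE(1_B\mid\cZ_\infty)\bigr)\geq(\mu(B)/2)^k\,\mathcal I(1_{B_1}).
\]
We pass to a finite level as in \cite{FK}. By martingale convergence, there is \(s\) such that
\[
B_2=\{\bE(1_{B_1}\mid\cZ_s)>1-1/(2k)\}
\]
has positive measure. On \(\bigcap_iT^{-p_i(t)}B_2\), the conditional probability of \(\bigcap_iT^{-p_i(t)}B_1\) given \(\cZ_s\) is at least \(1/2\). Hence \(\mathcal I(1_{B_1})\geq\frac12\mathcal I(1_{B_2})\).

Put \(\delta=\mu(B_2)/2\) and \(L=L(s,k,\delta)\). Apply Proposition~\ref{prop:structure} to \(1_{B_2}\), with \(\varepsilon<\min\{\delta,1/(2kL^2)\}\), and let \(g_x(v)=\pi(T^vx)\). Since \(\mu\) is invariant, we may add an average over \(V\). Along a product F\o lner sequence in \(U\), this gives
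\[
\mathcal I(\varphi\circ\pi)=\int_X\lim\bE_{u}\prod_{i=1}^k\varphi\bigl(g_x(y_i(u))\bigr)\,d\mu(x)\geq L^{-2}.
\]
Here the inner limit exists almost everywhere by Proposition~\ref{prop:diag}, and the bound is Lemma~\ref{lem:uniform}. Therefore \(\mathcal I(1_{B_2})\geq L^{-2}-k\varepsilon>0\). This proves Theorem~\ref{thm:dyn}.

\section{Proofs of the main theorems}

\subsection{The criterion for polynomial patterns}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Statement (2) implies (1), since some colour class has positive density. Statement (1) implies (3) by Lemma~\ref{lem:colour}.

Assume (3). For each \(D\), take \(\nu_D\) as in Lemma~\ref{lem:dual}, with \(v=0\). Let \(K_0\subseteq K\) be the countable field generated by the coefficients of \(p\) and by the coordinates of the supports of all \(\nu_D\). Over \(K_0\), the pattern is non-degenerate, and it has no obstruction by the same lemma. Let \(\Pi\) be a product of non-zero coordinates of the differences \(p_i-p_{i'}\), one for each pair. Theorem~\ref{thm:dyn} and the correspondence principle for \(K_0^d<K^d\) give (2).
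\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For (1), let \(C\) be a colour class of positive upper Banach density in the discrete group \(\bR^d\). We may assume that \(|F|\geq2\). Let \(\iota(F)\leq j\leq d\), and let \(a\in\bR^{d-j+1}\). The pattern \((\cA f)_{f\in F}\) is non-degenerate by Lemma~\ref{lem:model}, and it has no obstruction by Proposition~\ref{prop:noobs}. By Theorem~\ref{thm:C}, the class \(C\) contains a set \(x+\cA(t)F\). Thus \(a\in\TraceSpec_j(C;F)\).

For (2), the assumption says that \(\omega\) vanishes on the kernel of the evaluation map \(P\mapsto(P(f))_{f\in F}\). Hence there are \(\bQ\)-linear maps \(\ell_f\), from \(\bR^{\otimes j}\) to the space of alternating \(j\)-forms, such that
\[
\omega(P)=\sum_{f\in F}\ell_f(P(f)),\qquad P\in\Aff^{\otimes j}.
\]
Let \(r_1,\ldots,r_d\) be the coordinates of the map \(y\mapsto x+Ay\). For \(I\subseteq\{1,\ldots,d\}\) with \(|I|=j\), the \(I\)-coefficient of \(\omega(\bigotimes_{i\in I}r_i)\) is the principal minor of \(A\) indexed by \(I\). Summing over \(I\), we obtain
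\[
c_j(A)=\sum_{f\in F}\Phi_f(x+Af),
\qquad
\Phi_f(y)=\sum_{|I|=j}\Bigl[\ell_f\Bigl(\bigotimes_{i\in I}y_i\Bigr)\Bigr]_I .
\]
Taking \(A=0\) shows that \(\sum_f\Phi_f=0\). Now apply Lemma~\ref{lem:colour} to the functions \(\Phi_f/a\).
\end{proof}

\subsection{The density theorem}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We may assume that \(|F|\geq2\). Let \(R=\bQ[z_2,\ldots,z_d]\). By Lemma~\ref{lem:model} and Proposition~\ref{prop:noobs}, Theorem~\ref{thm:dyn} applies to the pattern \((\cA f)_{f\in F}\) in the universal case.

The invariant measures on \(\{0,1\}^{R^d}\) which give the basic cylinder mass at least \(\delta\) form a compact set. For each \(t\), positivity of the intersection in Theorem~\ref{thm:dyn} is an open condition on the measure. Hence there is a finite set \(\mathcal T\subseteq R^m\) such that every \(E'\subseteq R^d\) with \(d^*(E')\geq\delta\) contains a set \(x+\cA(t)F\) with \(t\in\mathcal T\). Choose \(q\in\bN\) so that \(q\cA(t)\) has entries in \(\bZ[z_2,\ldots,z_d]\) for all \(t\in\mathcal T\).

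Let \(d^*(E)\geq\delta\), and let \(a=(a_2,\ldots,a_d)\in\bZ^{d-1}\). Write \(x(a)\) for the evaluation of \(x\) at \(z=a\), and put
\[
E'=\{x\in R^d:\lfloor q\,x(a)\rfloor\in E\},
\]
with the floor taken in each coordinate. Using translations by \(q^{-1}\bZ^d\) in \eqref{eq:density}, we see that \(d^*(E')\geq\delta\). Thus \(x+\cA(t)F\subseteq E'\) for some \(x\) and some \(t\in\mathcal T\). The integer matrix \(A=q\,\cA(t)(a)\) satisfies
\[
\lfloor q\,x(a)\rfloor+AF\subseteq E
\qquad\text{and}\qquad
c_l(A)=q^la_l\quad(2\leq l\leq d).\qedhere
\]
\end{proof}

\section{The index and the derivation obstruction}

Let \(y_0=1\), and let \(y_1,\ldots,y_d\) be the coordinate functions. The tensors \(y_{i_1}\otimes\cdots\otimes y_{i_j}\) form a basis of \(\Aff^{\otimes j}\) over \(\bR^{\otimes j}\). Let \(\mathsf E\) be the matrix of \(P\mapsto(P(f))_{f\in F}\) in this basis. If \(\mathsf m:\bR^{\otimes j}\to\bR\) is multiplication, then \(\omega(\theta P)=\mathsf m(\theta)\omega(P)\) for \(\theta\in\bR^{\otimes j}\).

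\subsection{Upper bounds for the index}

\begin{proof}[Proof of Proposition~\ref{prop:index}]
Part (1) is the definition. If \(F\) is covered by non-parallel hyperplanes \(r_1=0\) and \(r_2=0\), take \(P=r_1\otimes r_2\). If the coordinates lie in a number field \(K\), let \(\theta\in K\otimes K\) be the separability idempotent. It satisfies \(\mathsf m(\theta)=1\) and \(\theta(u\otimes v)=\theta(v\otimes u)\) for \(u,v\in K\). Then \(P=\theta(y_1\otimes y_2-y_2\otimes y_1)\) proves (2).

In (3), the real matrix \(\mathsf m(\mathsf E)\) has rank \(|F|\). Choose a square submatrix \(\mathsf E_0\), using all rows, with \(\mathsf m(\det\mathsf E_0)\neq0\). Let \(P_1\) be the antisymmetrization of \(y_1\otimes\cdots\otimes y_j\). Since \(j\geq2\), we have \(\mathsf m(\mathsf EP_1)=0\). Put
\[
P=(\det\mathsf E_0)P_1-\operatorname{adj}(\mathsf E_0)\,\mathsf EP_1,
\]
where the second term is supported on the columns of \(\mathsf E_0\). Then \(\mathsf EP=0\) and \(\omega(P)=\mathsf m(\det\mathsf E_0)\,\omega(P_1)\neq0\).

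Finally, at most five points in the plane impose independent conditions on conics unless four of them are collinear. In that case they lie on two non-parallel lines. Thus (4) follows from (2) and (3).
\end{proof}

\subsection{The two obstructions}

Let \(P\in\Aff^{\otimes2}\) vanish on \(F\), and write \(\hat f=(1,f)\). Applying \(\mathsf m\) to the coefficients of \(P\) gives a real bilinear form \(P_0\) on \(\bR^{d+1}\). The form \(\omega(P)\) is the alternating part of its restriction to \(\{0\}\times\bR^d\).

Let \(\mathsf D\) be a derivation of \(\bR\). Apply the maps \(u\otimes v\mapsto uv\) and \(u\otimes v\mapsto u\,\mathsf Dv\) to \(P(f)=0\). By the Leibniz rule, there is a real polynomial \(Q_{\mathsf D}\) of degree at most \(2\) such that
\begin{equation}\label{eq:der}
P_0(\hat f,\hat f)=0,\qquad Q_{\mathsf D}(f)+P_0(\hat f,\mathsf D\hat f)=0,\qquad f\in F .
\end{equation}
Recall that partial derivatives with respect to algebraically independent real numbers extend to derivations of \(\bR\).

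\begin{proof}[Proof of Obstruction~\ref{obs:parabola}]
Put \(\beta(s,s')=P_0((1,s,s^2),(1,s',s'^2))\). The polynomial \(\beta(s,s)\) has degree at most \(4\) and six roots, so it is zero. Take \(\mathsf D=\partial/\partial t_i\) in \eqref{eq:der}. Then \(Q_{\mathsf D}(s,s^2)\) vanishes at the other five parameters, so it is zero. Hence \((\partial_{s'}\beta)(t_i,t_i)=0\) for all \(i\), and so \((\partial_{s'}\beta)(s,s)=0\) identically.

Thus \((s-s')^2\) divides \(\beta\). Since \(\beta\) has degree at most \(2\) in each variable, it is a constant multiple of \((s-s')^2\). Therefore \(P_0\) is symmetric and \(\omega(P)=0\). This gives \(\iota(F)=3\), and the last assertion follows from Theorem~\ref{thm:A}.
\end{proof}

\begin{proof}[Proof of Obstruction~\ref{obs:generic}]
If \(k\leq\binom{d+2}2\), Proposition~\ref{prop:index}(3) applies with \(j=2\). Otherwise, no \(k-1\) of the points lie on a quadric. Let \(\mathsf D\) be the derivative with respect to the \(i\)-th coordinate of one point \(f\). By \eqref{eq:der}, \(Q_{\mathsf D}\) vanishes at the other points, so \(Q_{\mathsf D}=0\) and \(P_0(\hat f,(0,e_i))=0\). The vectors \(\hat f\) span \(\bR^{d+1}\). Hence \(\omega(P)=0\), and \(\iota(F)>2\).

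Now let \(k\geq(d+1)^d\) and \(j=d\), and let \(K\) be the purely transcendental field generated by the coordinates. The ring \(K^{\otimes d}\) is a domain, in which the copies of the coordinates in the different factors are algebraically independent. Each row of \(\mathsf E\) consists of the same \((d+1)^d\) distinct monomials in its own set of variables. Hence \(\mathsf E\) has a non-zero minor of size \((d+1)^d\). This minor is not a zero divisor in \(\bR^{\otimes d}\), which is free over \(K^{\otimes d}\). Thus \(\mathsf E\) is injective, and \(\iota(F)=d+1\).
\end{proof}

\appendix

\section{Equidistribution on rational vector spaces}\label{app}

We prove Lemma~\ref{lem:equi}. First let \(\theta:U\to\bR/\bZ\) be a non-constant polynomial, in the sense that its differences of some order vanish. We claim that \(\theta\) is equidistributed.

The top-order differences of \(\theta\) form a non-zero multi-additive map on a divisible group. Such a map is not annihilated by any non-zero integer, so every non-zero multiple of \(\theta\) is non-constant. It is therefore enough to show that \(e^{2\pi i\theta}\) has mean zero. In degree one, it is a constant multiple of a non-trivial character. In degree \(n\geq2\), the elements \(h\) for which \(\theta(\cdot+h)-\theta\) has degree less than \(n-1\) form a proper subgroup. This subgroup has infinite index, because \(U\) is divisible. The van der Corput inequality, with shifts from distinct cosets, and induction on \(n\) prove the claim.

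Now let \(g:U\to G/\Gamma\) be polynomial, with degree bound \(D\). Let \(G_l\) be the \(\lceil l/D\rceil\)-th term of the lower central series. Every sequence \(n\mapsto g(u+nh)\) lifts to a polynomial sequence adapted to this fixed filtration.

We use the following consequence of the quantitative Leibman theorem of Green and Tao \cite[Theorem~2.9]{GT}. Given a Lipschitz function \(\varphi\) of mean zero and \(\varepsilon>0\), there are a constant \(C\) and a finite set \(\mathcal E\) of non-trivial horizontal characters with this property: for all \(L\in\bN\) and \(u,h\in U\), if
\begin{equation}\label{eq:biased}
\Bigl|\frac1L\sum_{n=1}^L\varphi(g(u+nh))\Bigr|\geq\varepsilon,
\end{equation}
then \(\|\eta(g(u+h))-\eta(g(u))\|_{\bR/\bZ}\leq C/L\) for some \(\eta\in\mathcal E\).

Suppose that \(g\) is not equidistributed. Then there are such a \(\varphi\), with \(|\varphi|\leq1\), and a F\o lner sequence along which the averages of \(\varphi\circ g\) have modulus at least \(3\varepsilon\). Fix \(L\). Let \(h\) range over a F\o lner sequence, and let \(u\) range over a sufficiently fast subsequence of the given one. Then \eqref{eq:biased} holds for a proportion at least \(\varepsilon\) of the pairs \((u,h)\).

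If \(\eta\circ g\) is non-constant, then \((u,h)\mapsto\eta(g(u+h))-\eta(g(u))\) is a non-constant polynomial on \(U\times U\), and hence is equidistributed. If this were so for all \(\eta\in\mathcal E\), we would get \(\varepsilon\leq2C|\mathcal E|/L\). This fails for large \(L\), which proves Lemma~\ref{lem:equi}.

\begin{thebibliography}{99}

\bibitem{Be} V.~Bergelson, \emph{Weakly mixing PET}, Ergodic Theory Dynam. Systems \textbf{7} (1987), 337--349.

\bibitem{BL} V.~Bergelson and A.~Leibman, \emph{Polynomial extensions of van der Waerden's and Szemer\'edi's theorems}, J. Amer. Math. Soc. \textbf{9} (1996), 725--753.

\bibitem{BLL} V.~Bergelson, A.~Leibman and E.~Lesigne, \emph{Intersective polynomials and the polynomial Szemer\'edi theorem}, Adv. Math. \textbf{219} (2008), 369--388.

\bibitem{BCF} M.~Bj\"orklund, R.~Cullman and A.~Fish, \emph{Ehrhart spectra of large subsets of \(\bZ^r\)}, arXiv:2503.02501.

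\bibitem{BF} M.~Bj\"orklund and A.~Fish, \emph{Simplices in large sets and directional expansion in ergodic actions}, arXiv:2401.03724.

\bibitem{BFS} M.~Bj\"orklund, A.~Fish and S.~Sanadhya, \emph{Trace spectra of simplices in large sets}, arXiv preprint, June 2026.

\bibitem{BV} W.~Bruns and U.~Vetter, \emph{Determinantal rings}, Lecture Notes in Math. 1327, Springer, 1988.

\bibitem{Ca1} P.~Candela, \emph{Notes on nilspaces: algebraic aspects}, Discrete Anal. (2017), Paper No.~15.

\bibitem{Ca2} P.~Candela, \emph{Notes on compact nilspaces}, Discrete Anal. (2017), Paper No.~16.

\bibitem{CS1} P.~Candela and B.~Szegedy, \emph{Nilspace factors for general uniformity seminorms, cubic exchangeability and limits}, Mem. Amer. Math. Soc. \textbf{287} (2023); arXiv:1803.08758.

\bibitem{CS2} P.~Candela and B.~Szegedy, \emph{Regularity and inverse theorems for uniformity norms on compact abelian groups and nilmanifolds}, J. Reine Angew. Math. \textbf{789} (2022), 1--42; numbering as in arXiv:1902.01098.

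\bibitem{EG} P.~Erd\H os and R.~L.~Graham, \emph{Old and new problems and results in combinatorial number theory}, L'Enseignement Math\'ematique, Geneva, 1980.

\bibitem{E6} P.~Erd\H os, R.~L.~Graham, P.~Montgomery, B.~L.~Rothschild, J.~Spencer and E.~G.~Straus, \emph{Euclidean Ramsey theorems. I}, J. Combin. Theory Ser. A \textbf{14} (1973), 341--363.

\bibitem{FK} H.~Furstenberg and Y.~Katznelson, \emph{An ergodic Szemer\'edi theorem for commuting transformations}, J. Analyse Math. \textbf{34} (1978), 275--291.

\bibitem{Gr} R.~L.~Graham, \emph{On partitions of \(\mathbb E^n\)}, J. Combin. Theory Ser. A \textbf{28} (1980), 89--97.

\bibitem{GT} B.~Green and T.~Tao, \emph{The quantitative behaviour of polynomial orbits on nilmanifolds}, Ann. of Math. \textbf{175} (2012), 465--540.

\bibitem{HK} B.~Host and B.~Kra, \emph{Nonconventional ergodic averages and nilmanifolds}, Ann. of Math. \textbf{161} (2005), 397--488.

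\bibitem{HL} G.~Hu and Y.~Liu, \emph{A 21-coloring of the plane without monochromatic unit-area rectangles}, arXiv:2609.00583.

\bibitem{Ko} V.~Kova\v c, \emph{Coloring and density theorems for configurations of a given volume}, arXiv:2309.09973.

\bibitem{Le1} A.~Leibman, \emph{Multiple recurrence theorem for measure preserving actions of a nilpotent group}, Geom. Funct. Anal. \textbf{8} (1998), 853--931.

\bibitem{Le2} A.~Leibman, \emph{Pointwise convergence of ergodic averages for polynomial actions of \(\bZ^d\) by translations on a nilmanifold}, Ergodic Theory Dynam. Systems \textbf{25} (2005), 215--225.

\bibitem{OA} OpenAI, \emph{A classification of finite Euclidean Ramsey configurations}, preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem{Pa} D.~P\'alv\"olgyi, \emph{A cyclic non-Ramsey heptagon}, arXiv:2609.23327.

\end{thebibliography}

\end{document}
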